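\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\newtheorem{prpstn}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\empt}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\tA}{\mathtt{A}}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\tC}{\mathtt{C}}
\newcommand{\tD}{\mathtt{D}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

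\title{Palindromic and factor complexity without closure under reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\begin{abstract}
Bucci, De Luca, Glen and Zamboni proved that an infinite word whose factors are closed under reversal is rich if and only if its palindromic complexity $\cP$ and factor complexity $\cC$ satisfy
\[
\cP(n)+\cP(n+1)=\cC(n+1)-\cC(n)+2\quad\mbox{for all $n$}.
\]
They asked whether recurrence would be a sufficient hypothesis. We show that it is not, and that no other condition on $\cC$ and $\cP$ characterizes richness among recurrent words: on every alphabet with at least two letters there are two recurrent words with the same $\cC$ and the same $\cP$, only one of which is rich. Their factor complexity has slope $6$, which is optimal for words whose long palindromic factors all have palindromic extensions. We also show that, with one correction term, the characterization holds for every infinite word.
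\end{abstract}
\hrule

\section{Introduction}

For an infinite word $\bw$, write $\cC(n)$ for the number of its factors of length $n$, and $\cP(n)$ for the number of these that are palindromes. P.~Bal\'a\v{z}i, Z.~Mas\'akov\'a and E.~Pelantov\'a~\cite{BMP} showed that
\begin{equation}\label{eq:BMP}
\cP(n)+\cP(n+1)\le \cC(n+1)-\cC(n)+2
\end{equation}
when $\bw$ is uniformly recurrent and its set of factors is closed under reversal. M.~Bucci, A.~De~Luca, A.~Glen and L.Q.~Zamboni~\cite{BDGZ} then settled the case of equality. Assuming only closure under reversal, they proved the equivalence of the conditions:
\begin{itemize}
\item[(I)] $\bw$ is {\em rich}, i.e., each complete return to a palindromic factor is a palindrome;
\item[(II)] $\cP(n)+\cP(n+1)=\cC(n+1)-\cC(n)+2$ for all $n\ge0$.
\end{itemize}

Closure under reversal implies recurrence, and it is asked in \cite[Section~4]{BDGZ} whether recurrence alone is enough. A recurrent rich word is closed under reversal~\cite{GJWZ}, so the issue is whether (II) implies (I). It does for uniformly recurrent words~\cite{BDGZ}. The problem was posed again by L'.~Balkov\'a, E.~Pelantov\'a and \v{S}.~Starosta~\cite[Section~3]{Jungle}, and we know of no solution in the literature.

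The later refinements of the theorem keep the hypothesis of closure under reversal. Under it, S.~Brlek and C.~Reutenauer~\cite{BR} conjectured that the differences between the two sides of~\eqref{eq:BMP} add up to twice the {\em palindromic defect} $D(\bw)$, and this was proved in~\cite{BPS}. Recently, D.H.~Kim and S.~Kwon~\cite{KK} showed that for an aperiodic word closed under reversal, equality holds in~\eqref{eq:BMP} at every $n$ with $\cC(n)\le\frac32n+1$.

Our main theorem answers the question in the negative on every non-trivial alphabet. It also rules out replacing (II) by any other condition on $\cC$ and $\cP$.

\begin{thrm}\label{T:main}
For each $k\ge2$ there exist infinite words $\bw$ and $\bu$, each using exactly $k$ letters, with the following properties:
\begin{itemize}
\item[$i)$] $\bw$ and $\bu$ have the same factor complexity and the same palindromic complexity, they satisfy {\em (II)}, and $\cC(n+1)-\cC(n)=6$ for all large $n$;
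\item[$ii)$] $\bu$ is uniformly recurrent, closed under reversal, and rich;
\item[$iii)$] $\bw$ is recurrent, but it is neither closed under reversal nor rich.
\end{itemize}
\end{thrm}

A characterization without closure under reversal therefore needs a third quantity. Let $\cU(n)$ be the number of factors of length $n$ whose reversal is not a factor. This function was considered by J.-P.~Allouche, J.M.~Campbell, S.~Li, J.~Shallit and M.~Stipulanti~\cite{ACLSS} in their study of {\em reflection complexity} (see also~\cite{DP}). With it, no hypothesis is needed, not even recurrence.

\begin{thrm}\label{T:general}
For any infinite word $\bw$ there are integers $\cL(n)\ge0$ with $\sum_{n\ge0}\cL(n)=D(\bw)$ such that, for all $n\ge0$,
\[
\cP(n)+\cP(n+1)+2\cL(n)=\cC(n+1)-\cC(n)+\cU(n+1)-\cU(n)+2.
\]
In particular, $\bw$ is rich if and only if
\[
\cP(n)+\cP(n+1)=\cC(n+1)-\cC(n)+\cU(n+1)-\cU(n)+2\quad\mbox{for all $n\ge0$}.
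\]
\end{thrm}

The proof is a short counting argument. The case $\cU=0$ gives inequality~\eqref{eq:BMP}, the theorem of~\cite{BDGZ}, and the Brlek--Reutenauer identity of~\cite{BPS}.

In the binary word $\bw$ of Theorem~\ref{T:main}, each palindromic factor $p$ has a {\em palindromic extension}, that is, a factor $xpx$ with $x$ a letter. For such words the slope $6$ cannot be lowered, since below it the question has a positive answer.

\begin{thrm}\label{T:slope}
Let $\bw$ be a recurrent infinite word in which every sufficiently long palindromic factor has a palindromic extension. If $\cC(n+1)-\cC(n)\le5$ for infinitely many $n$, then {\em (I)} and {\em (II)} are equivalent. The constant $5$ is best possible.
\end{thrm}

The word $\bw$ of Theorem~\ref{T:main} passes cyclically through longer and longer stretches of four periodic words. We take this arrangement from the examples of A.~Dykstra, N.~Ormes and R.~Pavlov~\cite[Section~3]{DOP}, whose lower bound on complexity also enters the proof of Theorem~\ref{T:slope}. In their examples the stretches grow very fast. Here they are tuned so that one family of right-special factors begins exactly where another ends, and they are encoded so that passing from one stretch to the next creates no new palindrome.

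Section~2 contains the definitions, the proof of Theorem~\ref{T:general}, and a lemma on palindromes. Theorems~\ref{T:main} and~\ref{T:slope} are proved in Sections~3 and~4, and Section~5 gives a consequence for words with the complexity of Arnoux--Rauzy words.

\section{Preliminaries}

\subsection{Notation and terminology}

Alphabets are finite, $\empt$ is the empty word, and $\tilde u$ is the reversal of $u$. We write $F(\bw)$ for the set of factors of $\bw$, and call $\bw$ {\em closed under reversal} if $F(\bw)$ is. The word $\bw$ is {\em recurrent} if each factor occurs infinitely often, and {\em uniformly recurrent} if each does so with bounded gaps. A {\em complete return} to $u$ is a factor with exactly two occurrences of $u$, as a prefix and as a suffix. The left-infinite word $\cdots uuu$ is written ${}^\omega u$. We put $\Delta f(n)=f(n+1)-f(n)$, and $[S]$ equals $1$ or $0$ according as the statement $S$ is true or false.

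A factor is {\em right-special} if at least two different letters can follow it; {\em left-special} factors are defined symmetrically. If $\deg^+(u)$ is the number of letters that can follow $u$, then $\Delta\cC(n)$ is the sum of $\deg^+(u)-1$ over the factors $u$ of length $n$. For a binary word, this is the number of right-special factors of length $n$. The {\em Rauzy graph} of order $n$ has the factors of length $n$ as vertices, and each factor of length $n+1$ is an edge from its prefix to its suffix.

The {\em defect} $D(\bw)$ is the supremum, over the prefixes $p$ of $\bw$, of $|p|+1$ minus the number of distinct palindromic factors of $p$, including $\empt$~\cite{BHNR}. A word is rich if and only if its defect is zero~\cite{DJP,GJWZ}. Following~\cite{BBL}, a position $t\ge1$ of $\bw$ is a {\em lacuna} if no palindrome has its first occurrence ending at $t$.

An {\em Arnoux--Rauzy word} is closed under reversal and has exactly one right-special factor of each length, which can be followed by every letter. Such words exist on every alphabet with at least two letters, and they are uniformly recurrent~\cite{AR,DJP}.

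\subsection{Key results}

\begin{proof}[Proof of Theorem~\ref{T:general}]
Write $\bw=x_1x_2\cdots$. For $t\ge1$, let $\ord(t)$ be the length of the longest suffix $s$ of $x_1\cdots x_t$ such that $s$ or $\tilde s$ occurs in $x_1\cdots x_{t-1}$. Then $0\le\ord(t)<t$, and all shorter suffixes have the same property. Let $\cL(n)$ be the number of lacunas $t$ with $\ord(t)=n$.

Let $\cR(n)$ be the number of factors of length $n$ up to reversal, so that $2\cR=\cC+\cP+\cU$ (cf.~\cite{ACLSS}). Counting each class at the position where it is first completed gives $\cR(n)=\sharp\{t\mid \ord(t)<n\le t\}$ for $n\ge1$. In passing from $n$ to $n+1$, this set loses $t=n$ and gains the positions with $\ord(t)=n$. Hence
\[
\Delta\cR(n)+1=\sharp\{t\mid\ord(t)=n\},
\]
which also holds for $n=0$ because $\cR(0)=1$.

Suppose that the first occurrence of a palindrome $p$ of length $n+1$ ends at $t$. Then $\ord(t)\le n$. The suffix of $p$ of length $n$ is the reversal of its prefix of length $n$, so in fact $\ord(t)=n$. This has two consequences. First, at most one new palindrome ends at each position, so $D(\bw)$ is the number of lacunas, namely $\sum_n\cL(n)$. Second, exactly $\cP(n+1)$ of the positions with $\ord(t)=n$ are not lacunas. Thus $\Delta\cR(n)+1=\cP(n+1)+\cL(n)$. Doubling and substituting $2\cR=\cC+\cP+\cU$ gives the identity.
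\end{proof}

\begin{crllr}\label{C:two}
For any infinite word, any two of {\em (I)}, {\em (II)} and closure under reversal imply the third.
\end{crllr}
\begin{proof}
As $\cU(0)=0$, the three conditions say respectively that $\cL=0$, that $2\cL=\Delta\cU$, and that $\Delta\cU=0$.
\end{proof}

Both binary words of Theorem~\ref{T:main} will be images under the morphism
\[
\theta:E^*\to\{a,b\}^*,\qquad \theta(e)=ba^e,\qquad\mbox{where } E=\{0,1,2,4,6,8,9\}.
\]
We refer to the pieces $\theta(e)$ of such an image as its {\em segments}. One lemma counts the palindromes in both words.

\begin{lmm}\label{L:pal}
Let $\be$ be a recurrent word over $E$ in which all seven letters occur. Suppose that every palindromic factor $v$ of $\be$, including $\empt$, has exactly one palindromic extension $xvx$, and that $\min(e,e')\le x$ whenever $eve'\in F(\be)$. Then every palindromic factor of $\theta(\be)$ has a palindromic extension, and $\theta(\be)$ has palindromic complexity
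\begin{equation}\label{eq:P}
\cP(n)=[n\le9]+[n\mbox{ is odd}]+\sharp\{e\in E\mid e<n,\ e\equiv n \bmod 2\}.
\end{equation}
Consequently $\theta(\be)$ satisfies {\em (II)} if, for all $n\ge0$,
\begin{equation}\label{eq:C}
\Delta\cC(n)=[n\le8]+\sharp\{e\in E\setminus\{9\}\mid e<n\}.
\end{equation}
\end{lmm}
\begin{proof}
Extending $\empt$ and the seven letters repeatedly, we get eight symmetric two-sided words whose central factors are exactly the palindromic factors of $\be$. Their images under $\theta$ are again symmetric. The first is centred on a letter $b$, and the others on the words $ba^eb$ with $e\in E$. All factors of these images belong to $F(\theta(\be))$.

Conversely, a palindromic factor of $\theta(\be)$ containing $b$ has the form $a^j\theta(v)ba^j$, where $v$ is a palindrome and, by recurrence, $j\le\min(e,e')$ for some factor $eve'$ of $\be$. Then $j\le x$, so it is a central factor of one of the eight images. The remaining palindromes are the $a^n$ with $n\le9$, which are central in the image for $e=8$ or $e=9$. This proves the first claim, and counting central factors gives~\eqref{eq:P}.

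Adding \eqref{eq:P} for $n$ and $n+1$, we obtain
\[
\cP(n)+\cP(n+1)=[n\le9]+[n\le8]+1+\sharp\{e\in E\mid e<n\}.
\]
Since $[n\le9]+[9<n]=1$, this exceeds the right side of~\eqref{eq:C} by $2$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

\subsection{An auxiliary word on four letters}\label{S:aux}

Take four ordered letters $\tA<\tB<\tC<\tD$, positive integers $\alpha,\beta,\mu$, and strictly increasing sequences $(p_i)$, $(q_i)$, $(r_i)$, $(s_i)$ of positive integers, indexed by $i\ge1$. Define
\[
K_i=\tA^{p_i}\tB^{q_i}\tC^{r_i}\tD^{s_i},\qquad Z_1=\tC^\alpha\tB^\beta,\qquad Z_{i+1}=(Z_iK_i)^\mu Z_i.
\]
Let $\bv$ be the infinite word having every $Z_i$ as a prefix. It is recurrent, and it consists of copies of $Z_1$ alternating with {\em blocks} $K_i$. We also use the left-infinite word $\bv^-$ having every $Z_i$ as a suffix. It has the same factors as $\bv$. It is not ultimately periodic, so the left-infinite words preceding two different positions of $\bv^-$ are different. Put
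\[
V_{i,1}=\tA^{p_i}\tB^{q_i},\quad V_{i,2}=\tB^{q_i}\tC^{r_i},\quad V_{i,3}=\tC^{r_i}\tD^{s_i},\quad V_{i,4}=\tD^{s_i}(Z_iK_i)^{\mu-1}Z_i\tA^{p_i}.
\]

\begin{lmm}\label{L:aux}
The word $\bv$ has the following properties.
\begin{itemize}
\item[$i)$] Adjacent letters of $\bv$ are equal or consecutive in the order. For $m\ge1$, the sets of letters that can follow $\tA^m$, $\tB^m$, $\tC^m$, $\tD^m$ are respectively $\{\tA,\tB\}$, $\{\tB,\tC\}$, $\{\tC,\tD\}$, $\{\tC,\tD\}$, except that $\tA$ can also follow $\tB^m$ if $m\le\beta$, and $\tB$ can also follow $\tC^m$ if $m\le\alpha$.
\item[$ii)$] The pairs of factors $dvc$, $d'vc'$ with letters $d\ne d'$ and $c\ne c'$, in which $v$ contains two different letters, are described by the following table, and every row occurs.
\[
\begin{array}{l|c|c}
v&\{d,d'\}&\{c,c'\}\\\hline
V_{i,1}&\{\tA,\tB\}&\{\tB,\tC\}\\
V_{i,2}&\{\tA,\tB\}&\{\tC,\tD\}\\
V_{i,3}&\{\tB,\tC\}&\{\tC,\tD\}\\
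\tD^{s_i}(Z_iK_i)^{\nu}Z_i\tA^{p_i}\quad(0\le\nu<\mu)&\{\tC,\tD\}&\{\tA,\tB\}
\end{array}
\]
\end{itemize}
\end{lmm}
\begin{proof}
Part $i)$ is clear from the definition. For $ii)$, locate the two factors in $\bv^-$, and let $v$ end with $xy^m$, where $x\ne y$ are letters and $m\ge1$. If $xy$ is $\tD\tC$ or $\tC\tB$, then $y^m$ lies at a fixed place in a copy of $Z_1$. The next letter is then determined, contrary to $c\ne c'$.

So in both occurrences $y^m$ begins the run of $y$'s in a block. As $c\ne c'$, this run has length exactly $m$ in one occurrence, say in a block $K_i$, and is longer in the other, which therefore lies in a block $K_j$ with $j>i$. If $y\ne\tA$, the preceding run of $x$'s is shorter in $K_i$ than in $K_j$. This gives the first three rows.

Let $y=\tA$. The block $K_j$ is preceded by $Z_j$, and hence by $Z_{i+1}=(Z_iK_i)^\mu Z_i$. The word $\bv^-$ consists of copies of $Z_{i+1}$ separated by blocks $K_h$ with $h>i$. So the block $K_i$ is preceded by $K_h(Z_iK_i)^\nu Z_i$ for some $h>i$ and $0\le\nu<\mu$, and all these $\nu$ occur. Since $s_h>s_i$, we get the last row.
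\end{proof}

\subsection{The binary word that is not rich}

Let $\chi(\tA)=9\,0$, $\chi(\tB)=8\,1$, $\chi(\tC)=6\,2$ and $\chi(\tD)=4$, viewed as words over $E$. The morphism $\psi=\theta\circ\chi$ is
\[
\psi(\tA)=ba^9b,\qquad\psi(\tB)=ba^8ba,\qquad\psi(\tC)=ba^6ba^2,\qquad\psi(\tD)=ba^4,
\]
with lengths $11$, $11$, $10$, $5$. Write $ba^{g(x)}$ and $ba^{h(x)}$ for the first and last segments of $\psi(x)$. Thus $g$ decreases through $9,8,6,4$, and $h$ increases through $0,1,2,4$.

Choose $\alpha=2$, $\beta=6$, $\mu=55$, $q_1=2$ and $r_1=7$. With $\lambda_i=|\psi(Z_iK_i)|$, define recursively
\begin{equation}\label{eq:rec}
p_i=q_i+\frac{10r_i-4}{11},\quad s_i=\frac{11(p_i+q_i)}5,\quad r_{i+1}=r_i+\frac{s_i}2,\quad q_{i+1}=5\lambda_i-p_i.
\end{equation}
These are integers. Indeed, suppose that $q_i=5\kappa+2$ and $r_i=11\rho+7$ with integers $\kappa,\rho\ge0$, as is the case for $i=1$. Then
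\[
p_i=q_i+10\rho+6,\qquad p_i+q_i=10(\kappa+\rho+1),\qquad s_i=22(\kappa+\rho+1).
\]
Hence $r_{i+1}\equiv r_i\pmod{11}$ and $q_{i+1}\equiv-p_i\equiv q_i\pmod5$, and the induction continues. Clearly $r_{i+1}>r_i$, and $q_{i+1}>q_i$ because $\lambda_i>p_i+q_i$. So all four sequences are strictly increasing. The first block is $K_1=\tA^8\tB^2\tC^7\tD^{22}$.

We set $\bw=\psi(\bv)$. This word is recurrent.

\begin{lmm}\label{L:w-pal}
The word $\chi(\bv)$ satisfies the hypotheses of Lemma~\ref{L:pal}.
\end{lmm}
\begin{proof}
The factors of length $2$ of $\chi(\bv)$ are
\[
90,\ 81,\ 62,\ 09,\ 18,\ 26,\ 44\qquad\mbox{and}\qquad 08,\ 19,\ 16,\ 28,\ 24,\ 46.
\]
The reversal of a word in the second group is not a factor. So the palindromic factors of $\chi(\bv)$ are those of the four periodic words with periods $90$, $81$, $62$ and $4$, all of whose factors do occur. Each such palindrome $v$ has exactly one palindromic extension $xvx$.

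Let $eve'$ be a factor. If $v$ ends with $9$, $8$ or $6$, then $e'=x$. If $v$ begins with $0$, $1$ or $2$, then $e=x$. Otherwise $v$ is a possibly empty power of $4$, so $x=4$, and the list above shows that $\min(e,e')\le4$.
\end{proof}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
\mbox{word}&\mbox{longest earlier suffix}&\mbox{lengths of the other suffixes}\\\hline
a^8&\mbox{none}&[0,8]\\
a^8b&\empt&(0,9]\\
a^6ba&a&(1,8]\\
a^4ba^2&a^2&(2,7]\\\hline
S_\tA={}^\omega\psi(\tA)\,ba^8&a^8&(8,\infty)\\
S_\tB={}^\omega\psi(\tB)\,ba^6&a^6&(6,\infty)\\
S_\tC={}^\omega\psi(\tC)\,ba^4&a^4&(4,\infty)\\
S_\tD={}^\omega\psi(\tD)\,ba^4&a^2ba^4&(7,\infty)\\
Q_\tB=a\,\psi(\tB^6)\,ba^8&ba^8&(9,76]\\
Q_\tC=a^2\psi(\tC^2)\,ba^6&aba^6&(8,29]\\\hline
W_{i,1}=\psi(V_{i,1})\,ba^6&\psi(\tB^{q_i})\,ba^6&(11q_i+7,\ 11p_i+11q_i+7]\\
W_{i,2}=\psi(V_{i,2})\,ba^4&a\,\psi(\tC^{r_i})\,ba^4&(10r_i+6,\ 11q_i+10r_i+5]\\
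W_{i,3}=a\,\psi(V_{i,3})\,ba^4&a^2\psi(\tD^{s_i})\,ba^4&(5s_i+7,\ 10r_i+5s_i+6]\\
W_{i,4}=a^2\psi(V_{i,4})\,ba^8&\psi(\tA^{p_i})\,ba^8&(11p_i+9,\ 55\lambda_i-11q_i-10r_i+11]
\end{array}
\]
\caption{The right-special factors of $\bw$. The last four rows are repeated for $i=1,2,\ldots$ The middle column gives the longest suffix shared with a word in an earlier row.}\label{Tab}
\end{table}

\begin{lmm}\label{L:w-special}
The right-special factors of $\bw$ are exactly the finite suffixes of the words in the first column of Table~\ref{Tab}.
\end{lmm}
\begin{proof}
A power $a^n$ is right-special if and only if $n\le8$. Let $u$ be a right-special factor ending with $ba^e$, and take occurrences of $ub$ and $ua$ in $\psi(\bv^-)$. In the first, $ba^e$ is a whole segment. In the second, it begins a segment $ba^{e'}$ with $e'>e$. We distinguish two cases.

\medskip
\noindent{\it Case $1$}: $e=0$, $1$ or $2$. In the first occurrence the previous segment has exponent $9$, $8$ or $6$, respectively. In the second it has exponent at most $8$, $6$ or $4$, respectively. So $u$ is a suffix of $a^8b$, $a^6ba$ or $a^4ba^2$. These three words are right-special, as the factors $90$, $81$, $62$, $44$ of $\chi(\bv)$ show.

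\medskip
\noindent{\it Case $2$}: $e=4$, $6$ or $8$. The two segments begin the images of letters $c$ and $c'$ of $\bv^-$, with $c'<c$ and $e=g(c)$. Let $v$ be the longest common suffix of the parts of $\bv^-$ preceding these two letters. We obtain factors $dvc$ and $d'vc'$ with $d\ne d'$, and $u$ is a suffix of
\begin{equation}\label{eq:max}
a^{h(\min(d,d'))}\,\psi(v)\,ba^{g(c)}.
\end{equation}
There are three possibilities for $v$.
\begin{itemize}
\item Suppose that $v$ contains two different letters. By Lemma~\ref{L:aux}\,$ii)$, the word \eqref{eq:max} is one of the $W_{i,j}$, unless it comes from the last row there with $\nu<\mu-1$. In that case it is a suffix of $W_{i,4}$, since $K_i$ ends with $\tC\tD^{s_i}$.
\item Suppose that $v=x^m$ with $m\ge1$. The distinct letters $d,d'$ are equal or consecutive to $x$, so $\min(d,d')\le x$. Thus $u$ is a suffix of $a^{h(x)}\psi(x^m)ba^{g(c)}$. Both $c$ and the smaller letter $c'$ can follow $x^m$. By Lemma~\ref{L:aux}\,$i)$, either $xc\in\{\tA\tB,\tB\tC,\tC\tD,\tD\tD\}$, or $x=c=\tB$ and $m\le6$, or $x=c=\tC$ and $m\le2$. Accordingly $u$ is a suffix of $S_x$, $Q_\tB$ or $Q_\tC$.
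\item Suppose that $v=\empt$. Since $d'$ is equal or consecutive to $c'<c$, we have $d'\le c$. So $u$ is a suffix of $a^{h(c)}ba^{g(c)}$, and hence of $Q_\tB$, $Q_\tC$ or $S_\tD$.
\end{itemize}

Conversely, if $dvc$ and $d'vc'$ are any factors of $\bv$ with $c'<c$, then the word \eqref{eq:max} is right-special in $\bw$, and so are its suffixes. This applies to the $W_{i,j}$ by Lemma~\ref{L:aux}\,$ii)$. It applies to $Q_\tB$ through the factors $\tB^8$ and $\tC\tB^6\tA$, and to $Q_\tC$ through $\tC^4$ and $\tD\tC^2\tB$. Finally, it applies to arbitrarily long suffixes of each $S_x$ by Lemma~\ref{L:aux}\,$i)$.
\end{proof}

\begin{prpstn}\label{P:w}
The word $\bw$ satisfies \eqref{eq:P}, \eqref{eq:C} and {\em (II)}. It is neither closed under reversal nor rich.
\end{prpstn}
\begin{proof}
We first justify the other columns of Table~\ref{Tab}. In the first ten rows, the middle column is found by comparing the last two segments. The words $W_{i,1},\ldots,W_{i,4}$ share the stated suffixes with $S_\tB$, $S_\tC$, $S_\tD$, $S_\tA$, respectively. One more letter reveals where the last run of $V_{i,j}$ begins, and hence determines $i$ and $j$, so no longer suffix is shared with another row. The last column records lengths; for $W_{i,4}$ we have used
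\[
|\psi(V_{i,4})|=5s_i+55\lambda_i-|\psi(K_i)|+11p_i=55\lambda_i-11q_i-10r_i.
\]
By Lemma~\ref{L:w-special}, $\Delta\cC(n)$ is therefore the number of intervals in the last column that contain $n$.

Now $|Q_\tC|=29=11q_1+7$ and $|Q_\tB|=76=10r_1+6$, while the four equations \eqref{eq:rec} give
\[
|W_{i,2}|=11p_i+9,\quad|W_{i,1}|=5s_i+7,\quad|W_{i,3}|=10r_{i+1}+6,\quad|W_{i,4}|=11q_{i+1}+7.
\]
So in each of the following three sequences of rows, every interval begins where the previous one ends:
\begin{align*}
&a^8b,\ Q_\tB,\ W_{1,2},\ W_{1,4},\ W_{2,1},\ W_{2,3},\ W_{3,2},\ W_{3,4},\ \ldots\\
&a^6ba,\ Q_\tC,\ W_{1,1},\ W_{1,3},\ W_{2,2},\ W_{2,4},\ W_{3,1},\ W_{3,3},\ \ldots\\
&a^4ba^2,\ S_\tD.
\end{align*}
These sequences partition $(0,\infty)$, $(1,\infty)$ and $(2,\infty)$. The four remaining rows give $[0,8]$, $(4,\infty)$, $(6,\infty)$ and $(8,\infty)$. This proves~\eqref{eq:C}, and Lemmas~\ref{L:pal} and~\ref{L:w-pal} yield \eqref{eq:P} and (II).

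Finally, $bba^8b$ occurs in $\psi(\tA\tB)$, but its reversal is not a factor of $\bw$ because $80\notin F(\chi(\bv))$. So $\bw$ is not closed under reversal, and it is not rich by Corollary~\ref{C:two}.
\end{proof}

\subsection{The binary word that is rich}

Let $\bt$ be an Arnoux--Rauzy word over $E$, and set $\bu=\theta(\bt)$.

\begin{prpstn}\label{P:u}
The word $\bu$ satisfies \eqref{eq:P} and \eqref{eq:C}. It is uniformly recurrent, closed under reversal, and rich.
\end{prpstn}
\begin{proof}
Uniform recurrence passes from $\bt$ to $\bu$. So does closure under reversal, since the reversal of $\theta(v)b$ is $\theta(\tilde v)b$.

The right-special factors of $\bt$ are the suffixes of a left-infinite word $\by$. Let $xv$ be such a suffix, with $x$ a letter. If $dve\in F(\bt)$ with $d\ne x$, then $ve$ is left-special, because $xve$ is a factor too. The only left-special factor of that length is $\tilde vx$. Hence
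\begin{equation}\label{eq:AR}
dve\in F(\bt)\quad\Longrightarrow\quad d=x\ \mbox{ or }\ e=x.
\end{equation}

Let $v$ be a palindromic factor of $\bt$. If $v$ is right-special, then $xvx$ is a factor, and \eqref{eq:AR} gives the conditions of Lemma~\ref{L:pal} for $v$. Otherwise $v$ has a unique extension on each side, by the same letter, and those conditions are trivial. So $\bu$ satisfies~\eqref{eq:P}.

A right-special factor of $\bu$ containing $b$ has the form $a^j\theta(v)ba^e$, where $dve$ and $d've'$ are factors of $\bt$ with $e<e'$ and $j\le\min(d,d')$. Then $v$ is right-special, and \eqref{eq:AR} forces $d=x$ or $d'=x$. Thus $j\le x$, and the factor is a suffix of $\theta(\by)ba^e$. Conversely, for $e\in E\setminus\{9\}$ all finite suffixes of $\theta(\by)ba^e$ are right-special. Together with the powers $a^n$ for $n\le8$, this gives~\eqref{eq:C}. So $\bu$ satisfies (II), and it is rich by Corollary~\ref{C:two}.
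\end{proof}

Propositions~\ref{P:w} and~\ref{P:u} prove Theorem~\ref{T:main} for $k=2$. The common factor complexity begins $1,2,4,7,11,15,20$, and equals $6n-17$ for $n\ge7$.

\subsection{Larger alphabets}

Given a recurrent word $\bx=x_1x_2\cdots$ and a new letter $c$, let $\bx^*=x_1cx_2c\cdots$. Its complexity functions are given by
\begin{align*}
\cC^*(2n)&=2\cC(n),&\cP^*(2n)&=0&&(n\ge1),\\
\cC^*(2n+1)&=\cC(n)+\cC(n+1),&\cP^*(2n+1)&=\cP(n)+\cP(n+1)&&(n\ge0).
\end{align*}
So they depend only on $\cC$ and $\cP$. For $n\ge1$ we have $\Delta\cC^*(2n)=\Delta\cC^*(2n+1)=\Delta\cC(n)$, and the equality in (II) for $\bx^*$ at $2n$ or $2n+1$ is the equality for $\bx$ at $n$. At lengths $0$ and $1$ it holds automatically.

The operation preserves recurrence and uniform recurrence, and $\bx^*$ is closed under reversal if and only if $\bx$ is. We apply it $k-2$ times to $\bw$ and to $\bu$. Corollary~\ref{C:two} then shows that the second word is rich and the first is not. This completes the proof of Theorem~\ref{T:main}.\qed

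\section{Proof of Theorem~\ref{T:slope}}

We use the following result, which is part of \cite[Theorem~1.2]{DOP}: if the orbit closure of a recurrent two-sided word has $j\ge2$ proper minimal subsystems, then its factor complexity satisfies $\limsup_n(\cC(n)-(j+1)n)=\infty$.

\begin{lmm}\label{L:DOP}
If a recurrent infinite word $\bz$ contains arbitrarily long powers of each of $j\ge2$ different letters, then $\cC_\bz(n)-(j+1)n$ is unbounded above.
\end{lmm}
\begin{proof}
The word $\bz$ extends to a recurrent two-sided word with the same factors. Its orbit closure has at least $j$ proper minimal subsystems. If it has finitely many, the cited result applies. If it has infinitely many, then $\Delta\cC_\bz(n)\to\infty$, since by recurrence each of them contains a right-special factor of $\bz$ of every large length, and any two have no long factor in common.
\end{proof}

Let $\bw$ be as in Theorem~\ref{T:slope}. If $\bw$ is rich, then it is closed under reversal~\cite{GJWZ}, and (II) follows from Corollary~\ref{C:two}. Now assume (II). By the same corollary, it suffices to prove that $\bw$ is closed under reversal.

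Choose $n_0\ge1$ such that all palindromic factors of length at least $n_0$ have palindromic extensions. For $n\ge n_0$, (II) gives $\Delta\cC(n+1)-\Delta\cC(n)=\cP(n+2)-\cP(n)\ge0$. Hence $\Delta\cC(n)\le5$ for all $n\ge n_0$.

Let $Y$ be the set of factors of the palindromic factors of $\bw$ of length at least $n_0$. It is closed under reversal and under taking factors, and each of its words occurs in arbitrarily long palindromic factors. Let $\cC_Y(n)$ count the words of length $n$ in $Y$, and put $\cM=\cC-\cC_Y$. Every word of $Y$ extends to the right within $Y$, so
\begin{equation}\label{eq:five}
\Delta\cM(n)\le\Delta\cC(n)\le5\qquad(n\ge n_0).
\end{equation}

For $n\ge n_0$, let $G_n$ be the subgraph of the Rauzy graph of order $n$ formed by the vertices and edges that lie in $Y$. It contains all palindromic factors of lengths $n$ and $n+1$. Let $j_n$ be the number of its connected components, ignoring orientation. Each vertex lies on the path traced by a long palindrome. So each component is invariant under reversal and contains a palindromic vertex or edge, and therefore $j_n\le\cP(n)+\cP(n+1)\le7$.

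We apply the argument of~\cite{BMP} to each component. Suppose that it has $v$ vertices and $e$ edges, of which $v_0$ and $e_0$ are palindromes. Identify each vertex and edge with its reversal, and delete the palindromic edges, which have become loops. What remains is a connected graph with $(v+v_0)/2$ vertices and $(e-e_0)/2$ edges, whence $v_0+e_0\le e-v+2$. Summing over the components gives $\cP(n)+\cP(n+1)\le\Delta\cC_Y(n)+2j_n$. By (II), this means
\begin{equation}\label{eq:comp}
\Delta\cM(n)\le2j_n-2\qquad(n\ge n_0).
\end{equation}
Let $j$ be the largest of the $j_n$, attained at $n=m$.

\medskip
\noindent{\it Case $1$}: $j\ge2$. Since $\min(5,2j-2)\le j+1$ for every integer $j$, inequalities \eqref{eq:five} and \eqref{eq:comp} give $\cM(n)\le(j+1)n+O(1)$. Number the components of $G_m$ from $1$ to $j$. Define $\bz=z_1z_2\cdots$ by letting $z_t=i$ if the factor of $\bw$ of length $m$ starting at position $t$ is a vertex of the $i$-th component, and $z_t=0$ if it is not in $Y$. The word $\bz$ is recurrent and contains arbitrarily long powers of each of $1,\ldots,j$.

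A word of $Y$ of length $n+m-1$ traces a path in a single component, so it is coded by one of the $j$ words $i^n$. Hence $\cC_\bz(n)\le\cM(n+m-1)+j\le(j+1)n+O(1)$, contradicting Lemma~\ref{L:DOP}.

\medskip
\noindent{\it Case $2$}: $j=1$. By \eqref{eq:comp}, $\cM$ is bounded. Suppose that some factor $u$ of $\bw$ is not in $Y$, and let $n\ge|u|$. Take an occurrence in $\bw$ of a word of $Y$ of length $2n$; it does not contain $u$. By recurrence, there is a first occurrence of $u$ beginning after its start. The $n-|u|+1$ windows of length $n$ containing this occurrence are distinct words, since $u$ first appears at a different place in each. None of them is in $Y$, so $\cM(n)\ge n-|u|+1$, a contradiction. Thus $F(\bw)=Y$, which is closed under reversal.

\medskip
Finally, the binary word of Proposition~\ref{P:w} has $\Delta\cC(n)\le6$ for all $n$, and all its palindromic factors have palindromic extensions by Lemmas~\ref{L:pal} and~\ref{L:w-pal}. So $5$ cannot be replaced by $6$.\qed

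\section{A consequence and some remarks}

An Arnoux--Rauzy word on $k$ letters has factor complexity $(k-1)n+1$, and each of its palindromic factors has exactly one palindromic extension. These are two of the generalizations of Sturmian words compared in~\cite{Jungle}. We can now say on which alphabet they first fail to force richness.

\begin{crllr}\label{C:seven}
Let $\bw$ be a recurrent word with $\cC(n)=(k-1)n+1$ for all $n$, in which every palindromic factor has exactly one palindromic extension. If $k\le6$, then $\bw$ is rich. For $k=7$ it need not be.
\end{crllr}
\begin{proof}
The hypotheses give $\cP(n)+\cP(n+1)=k+1=\Delta\cC(n)+2$, so (II) holds. For $k\le6$, Theorem~\ref{T:slope} applies.

For $k=7$, take the word $\bv$ of Section~\ref{S:aux} with $\alpha=\beta=\mu=q_1=r_1=1$ and
\[
p_i=q_i+r_i,\qquad s_i=p_i+q_i,\qquad r_{i+1}=r_i+s_i,\qquad q_{i+1}=s_i+|Z_i|+p_i.
\]
Extending two occurrences to the left in $\bv^-$ until they differ, we see from Lemma~\ref{L:aux} that the right-special factors of $\bv$ are the powers of letters and the suffixes of the $V_{i,j}$. For $n\ge1$, the powers contribute $4+2[n=1]$ to $\Delta\cC_\bv(n)$. The other suffixes of the $V_{i,j}$ are pairwise distinct, and each can be followed by exactly two letters. For $j=1,2,3,4$, their lengths fill the intervals $(q_i,s_i]$, $(r_i,p_i]$, $(s_i,r_{i+1}]$, $(p_i,q_{i+1}]$. These intervals cover each integer $n\ge2$ exactly twice. Hence $\cC_\bv(n)=6n-2$ for $n\ge1$.

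Let $\bw$ be the image of $\bv$ under $\tA\mapsto\tA\tA'$, $\tB\mapsto\tB\tB'$, $\tC\mapsto\tC\tC'$, $\tD\mapsto\tD\tD$, where $\tA',\tB',\tC'$ are new letters. A factor of $\bw$ that is not a power of $\tD$ determines the parity of its position. Therefore
\[
\cC(2n)=\cC_\bv(n)+\cC_\bv(n+1)-1,\qquad\cC(2n+1)=2\cC_\bv(n+1)-1,
\]
for $n\ge1$ and $n\ge0$ respectively, that is, $\cC(n)=6n+1$.

The only factors of length $2$ whose reversals are factors are $\tD\tD$, $xx'$ and $x'x$, for $x\in\{\tA,\tB,\tC\}$. So the palindromic factors are the powers of $\tD$ and the alternating words of odd length in $x$ and $x'$, and each has exactly one palindromic extension. The word $\bw$ is recurrent and satisfies (II). It contains $\tA'\tB$ but not $\tB\tA'$, so it is not rich by Corollary~\ref{C:two}.
\end{proof}

\begin{rmrk}
Theorem~\ref{T:general} shows what (II) means for an arbitrary word: $\Delta\cU(n)=2\cL(n)$ for all $n$. Failure of richness raises the difference between the two sides of~\eqref{eq:BMP}, and failure of closure under reversal lowers it. In our examples the two effects cancel at every length.
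\end{rmrk}

We have not been able to decide whether the hypothesis on palindromic extensions is needed in Theorem~\ref{T:slope}.

\medskip
\noindent{\bf Question:} {\it What is the least value of $\limsup_n\Delta\cC(n)$ among all recurrent words that satisfy {\em (II)} and are not rich?}

\medskip
\noindent By Theorem~\ref{T:main} it is at most $6$. By Theorem~\ref{T:slope}, an example with a smaller value must have infinitely many palindromic factors with no palindromic extension.

\begin{thebibliography}{99}

\bibitem{ACLSS} J.-P.~Allouche, J.M.~Campbell, S.~Li, J.~Shallit, M.~Stipulanti, The reflection complexity of sequences over finite alphabets, arXiv:2406.09302.

\bibitem{AR} P.~Arnoux, G.~Rauzy, Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$, {\em Bull. Soc. Math. France} 119 (1991) 199--215.

\bibitem{BMP} P.~Bal\'a\v{z}i, Z.~Mas\'akov\'a, E.~Pelantov\'a, Factor versus palindromic complexity of uniformly recurrent infinite words, {\em Theoret. Comput. Sci.} 380 (2007) 266--275.

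\bibitem{Jungle} L'.~Balkov\'a, E.~Pelantov\'a, \v{S}.~Starosta, Sturmian jungle (or garden?) on multiliteral alphabets, {\em RAIRO Theor. Inform. Appl.} 44 (2010) 443--470.

\bibitem{BPS} L'.~Balkov\'a, E.~Pelantov\'a, \v{S}.~Starosta, Proof of the Brlek--Reutenauer conjecture, {\em Theoret. Comput. Sci.} 475 (2013) 120--125.

\bibitem{BBL} A.~Blondin Mass\'e, S.~Brlek, S.~Labb\'e, Palindromic lacunas of the Thue--Morse word, in: {\em Proceedings of GASCom 2008}.

\bibitem{BHNR} S.~Brlek, S.~Hamel, M.~Nivat, C.~Reutenauer, On the palindromic complexity of infinite words, {\em Internat. J. Found. Comput. Sci.} 15 (2004) 293--306.

\bibitem{BR} S.~Brlek, C.~Reutenauer, Complexity and palindromic defect of infinite words, {\em Theoret. Comput. Sci.} 412 (2011) 493--497.

\bibitem{BDGZ} M.~Bucci, A.~De~Luca, A.~Glen, L.Q.~Zamboni, A connection between palindromic and factor complexity using return words, {\em Adv. in Appl. Math.} 42 (2009) 60--74.

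\bibitem{DJP} X.~Droubay, J.~Justin, G.~Pirillo, Episturmian words and some constructions of de Luca and Rauzy, {\em Theoret. Comput. Sci.} 255 (2001) 539--553.

\bibitem{DP} L.~Dvo\v{r}\'akov\'a, E.~Pelantov\'a, Reflection on the reflection complexity, arXiv:2511.12358.

\bibitem{DOP} A.~Dykstra, N.~Ormes, R.~Pavlov, Subsystems of transitive subshifts with linear complexity, {\em Ergodic Theory Dynam. Systems} 42 (2022); arXiv:1907.06325.

\bibitem{GJWZ} A.~Glen, J.~Justin, S.~Widmer, L.Q.~Zamboni, Palindromic richness, {\em European J. Combin.} 30 (2009) 510--531.

\bibitem{KK} D.H.~Kim, S.~Kwon, On the number of palindromic factors of low complexity words, arXiv:2609.16596.

\end{thebibliography}
\end{document}
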